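\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem*{crossing}{Crossing property}
\newtheorem*{brouwer}{Brouwer's lemma}
\newtheorem*{miranda}{Poincar\'e--Miranda theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Int}{\mathrm{Int}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of the horseshoe criterion]{A short proof of the horseshoe criterion for surface homeomorphisms}
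\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le Calvez and Tal proved that a surface homeomorphism isotopic to the identity has a topological horseshoe as soon as a transverse trajectory has a transverse self-intersection, and that its entropy is at least $(\log 4)/3q$ if this trajectory follows $q$ iterates. We give a short and self-contained proof. It rests on the fact that one iterate turns a path joining two attracting half-planes into three such paths. The horseshoe is found in a single rectangle of the universal covering space, and its periodic points come from the Poincar\'e--Miranda theorem. The same argument raises the entropy bound to $(\log 3)/q$.
\end{abstract}

\maketitle

\section{Introduction}

We follow the conventions of \cite{LT2}. The entropy $h(f)$ of a homeomorphism $f$ of a surface $M$ is the topological entropy of its extension to the one-point compactification of $M$. A compact set $Y\subset M$, invariant by a power $f^r$, is a {\it topological horseshoe} if there are an integer $m\geq 2$ and a homeomorphism $g$ of a compact Hausdorff space $Z$ such that:
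\begin{itemize}
\item $f^r\vert_Y$ is a factor of $g$, by a map whose fibers have uniformly bounded finite cardinality;
\item the shift on $\{1,\dots,m\}^{\Z}$ is a factor of $g$, and the fiber over each $s$-periodic sequence contains an $s$-periodic point of $g$.
\end{itemize}
A factor map with finite fibers preserves entropy (see \cite[Theorem 17]{Bowen}), so in this situation
\begin{equation}\label{eq:entropy}
h(f)\geq \frac{\log m}{r}.
\end{equation}

The forcing theory of Le Calvez and Tal \cite{LT1} describes the orbits of a homeomorphism isotopic to the identity by paths transverse to a foliation, and produces new orbits when two such paths cross. The fundamental theorem of their second article \cite[Theorem N]{LT2} says that a path which crosses itself forces a topological horseshoe. Their results on rotation numbers in the annulus and on sphere homeomorphisms with zero entropy are built on it.

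The proof, in \cite[Section 3]{LT2}, has several stages. Repeated use of the forcing lemma of \cite{LT1} shows that the iterates of a leaf meet many translates of another leaf. The resulting arcs are ordered, and an interlacing lemma gives a family of rectangles. Periodic points come from an induction on intersections of Jordan domains, followed by an index computation. Finally, the construction is repeated in an annular covering space to get the entropy bound $(\log 4)/3q$. Guih\'eneuf \cite{Guiheneuf} explains the geometry of this proof, leaving aside the details of the construction of the horseshoe. Guih\'eneuf and Militon \cite[Section 9]{GM} handle such rectangles through Markovian intersections, modeled on the covering relations of \cite{ZG}. For periodic orbits, Chor and Meiwes \cite[Section 4]{CM} obtain better entropy bounds, which grow with the number of self-intersections.

\subsection{The forcing result}
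We prove Theorem N of \cite{LT2} under its original hypotheses and with a larger constant. The vocabulary is recalled in Section \ref{sec:preliminaries}.

\begin{theoremain}\label{th:main}
Consider a homeomorphism $f$ of an oriented surface $M$, isotopic to the identity, together with a maximal isotopy $I$ of $f$ and a foliation $\mathcal F$ transverse to $I$. Assume that $I^q_{\mathcal F}(z)$ has an $\mathcal F$-transverse self-intersection for some $z\in\dom(I)$ and some $q\geq 1$. Then $f$ has a topological horseshoe, and
$$h(f)\geq \frac{\log 3}{q}>\frac{\log 4}{3q}.$$
\end{theoremain}

Here is the idea. In the universal covering space, the hypothesis provides a row of disjoint half-planes $\dots,A_0,B_0,A_1,B_1,\dots$, the $A_i$ repelling and the $B_i$ attracting for a lift $F$ of $f^q$. Each $B_i$ is shut in by an arc from $A_i$ to $A_{i+1}$ that $F$ sends into $B_{i+d}$, for some fixed $d\geq1$. A path that goes from $B_i$ to $B_j$ and avoids the repelling half-planes must cross two of these arcs. Its image therefore runs through $B_i$, $B_{i+d}$, $B_{j+d}$, $B_j$, and so consists of three paths of the same kind. Iterating this rule gives both the horseshoe and the constant $\log 3$. We do not need iterated forcing, the interlacing lemma, the induction on Jordan domains, index computations or annular covering spaces. Besides \eqref{eq:entropy} and basic facts on plane foliations, we use only the classical results stated in Subsection \ref{subsec:classical}.

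\begin{remarks*}
Several ingredients are borrowed, and are proved again here in the form that we need. The row of half-planes, the arcs of Lemma \ref{lem:gate} and the use of a rectangle bounded by two such arcs come from \cite{LT2}. The proof of Lemma \ref{lem:first} is the separation argument behind the forcing lemma of \cite{LT1}. Proposition \ref{prop:square} is a variant of known criteria: counting crossings is due to Kennedy and Yorke \cite{KY}, obtaining periodic points from the stretching of paths to Papini, Pireddu and Zanolin \cite{PaZ,PiZ}, and solving for a whole periodic orbit in a product of rectangles is the method of Zgliczy\'nski and Gidea \cite{ZG}. What we have not found elsewhere is the tripling rule (Lemma \ref{lem:tripling}), the reduction of the theorem to it, and the bound $(\log 3)/q$.

The realization theorem \cite[Theorem M]{LT2} is a separate statement and is not treated here.
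\end{remarks*}

\subsection{Notations and organization}
We use the following terms.
\begin{itemize}
\item An {\it arc}, a {\it ray} or a {\it line} of a plane is the image of a proper embedding of $[0,1]$, $[0,+\infty)$ or $\R$, respectively.
\item The open sets on the right and on the left of an oriented line $\lambda$ are $R(\lambda)$ and $L(\lambda)$. Their closures are called {\it half-planes}. The line bounding a half-plane $H$ is $\partial H$.
\item A path $\beta$ {\it visits} a sequence of sets $(E_0,\dots,E_k)$ if there are times $t_0\leq\dots\leq t_k$ such that $\beta(t_i)\in E_i$ for every $i$.
\end{itemize}
Section \ref{sec:preliminaries} contains the classical tools and the definitions. Section \ref{sec:construction} contains the proof of Theorem \ref{th:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Classical results}\label{subsec:classical}
We use the Jordan--Schoenflies theorem freely. Pairwise disjoint rays of an oriented plane are cyclically ordered by their last exit points from a large disk. This order does not change when rays are replaced by subrays, and orientation preserving homeomorphisms preserve it. It extends to pairwise disjoint families of rays and half-planes, a half-plane being represented by any ray that it contains. Two pairs, made of four distinct members of such a family, are {\it linked} if they alternate in the cyclic order. The Jordan curve theorem gives the following.

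\begin{crossing}
If $\{C_1,C_2\}$ and $\{C'_1,C'_2\}$ are linked, then every path connected set containing $C_1\cup C_2$ meets every path connected set containing $C'_1\cup C'_2$.
\end{crossing}

Each of the next two results is used once. The first one follows from \cite[Proposition 1.3]{Franks} when $C$ is an open disk, and in general by thickening an arc of $C$. The second one is equivalent to Brouwer's fixed point theorem \cite{Miranda}.

\begin{brouwer}
Let $T$ be an orientation preserving homeomorphism of the plane without fixed points. If $C$ is path connected and $T(C)\cap C=\emptyset$, then the sets $T^i(C)$, $i\in\Z$, are pairwise disjoint.
\end{brouwer}

\begin{miranda}
Let $u_1,\dots,u_N:[0,1]^N\to\R$ be continuous. Suppose that each $u_i$ is nonpositive on one of the faces $\{x_i=0\}$, $\{x_i=1\}$ and nonnegative on the other one. Then the $u_i$ have a common zero.
\end{miranda}

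\subsection{Isotopies, foliations and transverse trajectories}
Let $I=(f_t)_{t\in[0,1]}$ be an isotopy from the identity to $f$. Its domain $\dom(I)$ is the complement of the set of points fixed by every $f_t$, and the trajectory of $z$ is the path $t\mapsto f_t(z)$. The isotopy is {\it maximal} if no trajectory in $\dom(I)$ is a loop contractible in $\dom(I)$. Given an oriented topological foliation $\mathcal F$ of $\dom(I)$, a path is {\it transverse} if it locally crosses every leaf from right to left. The foliation is {\it transverse to $I$} if the trajectory of each $z\in\dom(I)$ is homotopic in $\dom(I)$, with fixed ends, to a transverse path $I_{\mathcal F}(z)$. The concatenation of the paths $I_{\mathcal F}(f^i(z))$, $0\leq i<q$, is written $I^q_{\mathcal F}(z)$. Maximal isotopies and transverse foliations always exist \cite{BCL,LeCalvez}, but in Theorem \ref{th:main} they are given.

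Fix a connected component of $\dom(I)$, and let $P$ be its universal covering space, with projection $\pi$. It is a plane, and the leaf $\phi_w$ of the lifted foliation through any $w\in P$ is a line \cite{HR}. A transverse path of $P$ can cross a leaf $\phi$ only from $R(\phi)$ to $L(\phi)$. So it meets each leaf at most once, and in particular it is injective. Lifting $I$ from the identity, we get a lift $\widetilde f$ of $f$ that commutes with the covering automorphisms. Every $w\in P$ is joined to $\widetilde f(w)$ by a transverse path, hence for every leaf $\phi$,
\begin{equation}\label{eq:brouwerline}
\widetilde f^{-1}\big(\overline{R(\phi)}\big)\subset R(\phi),\qquad \widetilde f\big(\overline{L(\phi)}\big)\subset L(\phi).
\end{equation}

\subsection{Transverse intersections}
To a transverse path $\gamma:[a,b]\to P$ we attach the half-planes
$$A(\gamma)=\overline{R(\phi_{\gamma(a)})},\qquad B(\gamma)=\overline{L(\phi_{\gamma(b)})}.$$
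Two such paths $\gamma_1$, $\gamma_2$ {\it intersect transversally} if they meet at a point interior to both, if their four half-planes are pairwise disjoint, and if $\{A(\gamma_1),B(\gamma_1)\}$ and $\{A(\gamma_2),B(\gamma_2)\}$ are linked. A transverse path of $\dom(I)$ has an {\it $\mathcal F$-transverse self-intersection} if a lift $\gamma$ intersects $T(\gamma)$ transversally, for some covering automorphism $T$.

This restates the definition in \cite[Section 2.2]{LT2}, which imposes three conditions on suitable subpaths. The first two say that the two sets $A(\gamma_i)$ are disjoint, and likewise the two sets $B(\gamma_i)$. The leaf through the common point separates the former from the latter, and the third condition says that they come in opposite orders along this leaf, which is the linking. Passing from the subpaths to the whole paths only shrinks the four half-planes, so it preserves disjointness and linking.

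\section{Construction of horseshoes}\label{sec:construction}

Throughout this section the hypotheses of Theorem \ref{th:main} hold, and:
\begin{itemize}
\item $P$ is the universal covering space of the component of $\dom(I)$ containing $z$;
\item $F=\widetilde f^{\,q}$;
\item $\gamma:[0,1]\to P$ is a lift of $I^q_{\mathcal F}(z)$.
\end{itemize}

\subsection{A row of half-planes}
The first lemma extracts all that we need from the foliation.

\begin{lemma}\label{lem:row}
There are a covering automorphism $T$ and half-planes $A_i=T^i(A_0)$, $B_i=T^i(B_0)$, $i\in\Z$, such that:
\begin{itemize}
\item[(i)] these half-planes are pairwise disjoint, and the family $(A_i)_{i\in\Z}$ is locally finite;
\item[(ii)] $F^{-1}(A_i)\subset\Int(A_i)$ and $F(B_i)\subset\Int(B_i)$ for every $i$;
\item[(iii)] two pairs of them are linked if and only if they alternate for the order
$$\dots<A_0<B_0<A_1<B_1<\cdots;$$
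\item[(iv)] $F(A_0)\cap B_k\neq\emptyset$ for some $k\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $A=A(\gamma)$ and $B=B(\gamma)$, so that $F(A)\cap B\neq\emptyset$. Let $T$ be a covering automorphism such that $\gamma$ and $T(\gamma)$ intersect transversally, at $\gamma(t)=T(\gamma(s))$ with $s,t\in(0,1)$. Since $T(A)\cap A=\emptyset$, the automorphism $T$ is not trivial and has no fixed point. Thus $s\neq t$, and exchanging $T$ and $T^{-1}$ if necessary, we assume $s<t$.

By Brouwer's lemma the $T^i(A)$ are pairwise disjoint, and so are the $T^i(B)$. A flow box meets at most one $T^i(A)$, because this set contains, with any plaque of the box, all the plaques on its right. This gives local finiteness. If $\gamma(u)\in T^i(A)$ with $u>0$, then $\gamma(0)$ is interior to $T^i(A)$, which is impossible as $\gamma(0)\in\partial A$. So $\gamma$ meets $\bigcup_i T^i(A)$ only at time $0$, and similarly it meets $\bigcup_i T^i(B)$ only at time $1$. Now $T^i(B)$ is a union of leaves that does not contain $\gamma(0)$, so it misses $\partial A$. It is connected and contains the point $T^i(\gamma(1))\notin A$, so it misses $A$. All the translates of $A$ and $B$ are therefore pairwise disjoint.

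The concatenation $\Gamma$ of the paths $T^i(\gamma\vert_{[s,t]})$, $i\geq0$, is injective because it is transverse, and proper because the covering automorphisms act properly. It is a ray that avoids all our half-planes, and $T(\Gamma)$ is a subray of it. Cutting the cyclic order at $\Gamma$, we get a $T$-invariant total order $<$ on the half-planes, for which two pairs are linked exactly when they alternate. Reversing it if necessary, we assume $A<B$. Since $\{A,B\}$ and $\{T(A),T(B)\}$ are linked, we have
$$A<T(A)<B<T(B)\qquad\text{or}\qquad T(A)<A<T(B)<B.$$
Replacing $T$ with $T^{-1}$ turns the second case into the first one, which we assume. For large $l$, the set $A\cup\gamma\cup B$ is disjoint from its image by $T^l$. The crossing property then excludes $A<T^l(A)<B<T^l(B)$, so $B<T^l(A)$. Hence there is $k\geq1$ such that $T^k(A)<B<T^{k+1}(A)$. Set $A_0=A$ and $B_0=T^{-k}(B)$. Then (i), (iii) and (iv) hold, and (ii) follows from \eqref{eq:brouwerline}.
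\end{proof}

\subsection{Gates and the tripling rule}
Set $X=P\setminus\bigcup_{i\in\Z}A_i$. This set is $T$-invariant, and by (ii),
\begin{equation}\label{eq:X}
F(X)\subset F\Big(P\setminus\bigcup_{i\in\Z}\Int(A_i)\Big)\subset X.
\end{equation}

\begin{definition*}
A {\it gate} is an arc from $\partial A_0$ to $\partial A_1$ that lies in $X$ except for its ends and meets no $B_j$.
\end{definition*}

\begin{lemma}\label{lem:gate}
If $n\geq1$ and $F^n(A_0)$ meets both $B_{c-1}$ and $B_c$, then some gate is sent into $B_c$ by $F^n$.
\end{lemma}

\begin{proof}
As $F$ commutes with $T$, the half-plane $H=F^{-n}(B_c)$ meets $A_0$ and $A_1$. It contains neither of them, since it misses $F^{-n}(A_i)\subset A_i$. So the line $\partial H$ meets both. This line is disjoint from its image by $T$, and from every $B_j$ because $F^n(B_j)\subset\Int(B_j)$. The sets $\bigcup_{i\leq0}A_i$ and $\bigcup_{j\geq1}A_j$ are closed and disjoint. Hence $\partial H$ contains an arc $\delta$ from some $A_i$, $i\leq0$, to some $A_j$, $j\geq1$, lying in $X$ except for its ends. If $j>i+1$, the set $A_i\cup\delta\cup A_j$ is disjoint from its image by $T$, although $A_i<A_{i+1}<A_j<A_{j+1}$. This contradicts the crossing property. So $i=0$, $j=1$, and $\delta$ is a gate.
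\end{proof}

\begin{lemma}\label{lem:first}
There are an integer $d\geq1$ and a gate $G$ such that $F(G)\subset B_d$.
\end{lemma}

\begin{proof}
By (ii) and (iv), the set $F(A_0)\cup B_k$ is path connected and contains $A_0\cup B_k$. Since $A_0<A_1<B_k<B_{k+1}$, it meets its image by $T$, which is $F(A_1)\cup B_{k+1}$. So either $F(A_0)$ meets $B_{k+1}$, or $F(A_1)$ meets $B_k$, in which case $F(A_0)$ meets $B_{k-1}$. Apply Lemma \ref{lem:gate} with $n=1$ and $c=k+1$ or $c=k$.
\end{proof}

Fix such $d$ and $G$, and set
$$G_i=T^i(G),\qquad W_i=A_i\cup G_i\cup A_{i+1}.$$
We have $F(G_i)\subset B_{i+d}$, so the arcs $G_i$ are pairwise disjoint. The only half-plane of the row that lies between $A_i$ and $A_{i+1}$ is $B_i$. The crossing property therefore gives:
\begin{itemize}
\item[$(*)$] {\it if $C$ is a half-plane of the row other than $A_i$, $B_i$, $A_{i+1}$, then every path connected set containing $B_i\cup C$ meets $W_i$.}
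\end{itemize}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \n in {0,1,2}{
 \filldraw[fill=black!20] (4*\n-.5,0)--(4*\n-.5,2.2) arc (180:0:.5)--(4*\n+.5,0);
 \node at (4*\n,.45) {$A_{\n}$};}
\foreach \n in {0,1}{
 \filldraw[fill=black!5] (4*\n+1.5,0)--(4*\n+1.5,.6) arc (180:0:.5)--(4*\n+2.5,0);
 \node at (4*\n+2,.45) {$B_{\n}$};
 \draw[very thick] (4*\n+.5,1.8)--(4*\n+3.5,1.8);}
\node at (1.1,2.15) {$G_0$};
\node at (6.9,2.15) {$G_1$};
\draw[dashed,->] (2,1.1) .. controls (2,4) and (6,4) .. (6,1.1);
\node at (4,3.6) {$\beta$};
\end{tikzpicture}
\caption{\small Lemma \ref{lem:tripling}, for $i=0$ and $j=1$.}
\end{figure}

\begin{lemma}[Tripling rule]\label{lem:tripling}
Let $\beta$ be a path in $X$ from $B_i$ to $B_j$, where $i\neq j$. Then $F\circ\beta$ is a path in $X$ that visits $(B_i,B_{i+d},B_{j+d},B_j)$.
\end{lemma}

\begin{proof}
By (ii) and \eqref{eq:X}, it is enough to show that $\beta$ visits $(B_i,G_i,G_j,B_j)$. By $(*)$, the set $B_i\cup\beta\cup B_j$ meets $W_j$, and this can only happen at a point $w\in\beta\cap G_j$. Let $\beta'$ be an initial subpath of $\beta$ ending at $w$. Choose $C\in\{A_j,A_{j+1}\}$ different from $A_i$ and $A_{i+1}$, and let $\delta\subset X\cup C$ be the subarc of $G_j$ from $w$ to $C$. By $(*)$ again, $B_i\cup\beta'\cup\delta\cup C$ meets $W_i$. The sets $B_i$, $\delta$ and $C$ miss $W_i$, and $\beta'$ lies in $X$. So $\beta'$ meets $G_i$.
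\end{proof}

The tripling rule also supplies a second gate, and with it a compact rectangle. Denote by $S$ the closed strip $P\setminus(\Int(A_0)\cup\Int(A_1))$. It contains $X$.

\begin{lemma}\label{lem:rectangle}
One can identify $S$ with $[0,1]\times\R$ in such a way that the square $\Delta=[0,1]^2$ has the following properties:
\begin{itemize}
\item[(a)] $F^2$ sends the bottom side of $\Delta$ into $B_d$ and its top side into $B_{2d}$;
\item[(b)] $F^n(\Delta)\subset X$ for every $n\geq1$;
\item[(c)] one of the two components of $S\setminus\Delta$ contains $B_0$, and the other one contains every $B_j$, $j\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The ends of $G$ lie on $\partial A_0$ and $\partial A_1$, so the line $F(\partial A_0)$ meets $B_d$ and $B_{d-1}$. It lies in $X$ by \eqref{eq:X}. By Lemma \ref{lem:tripling}, the line $F^2(\partial A_0)$ meets $B_{2d}$ and $B_{2d-1}$. Lemma \ref{lem:gate} gives a gate $G'$ such that $F^2(G')\subset B_{2d}$. It is disjoint from $G$, because $F^2(G)\subset B_d$. By the Schoenflies theorem, we can identify $S$ with $[0,1]\times\R$ so that $G=[0,1]\times\{0\}$ and $G'=[0,1]\times\{1\}$. This gives (a).

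Each of the sets $\Int(A_i)$ and $B_j$ is connected, is not relatively compact, and misses the four sides of $\Delta$. So it misses $\Delta$, and (b) follows from \eqref{eq:X}. Moreover each $B_j$ lies in $(0,1)\times(-\infty,0)$ or in $(0,1)\times(1,+\infty)$. These two regions miss $W_0$, so by $(*)$ the one containing $B_0$ contains no other $B_j$. This is (c).
\end{proof}

\subsection{Horseshoes in a square}
The next statement does not depend on what precedes. A subset of $[0,1]\times\R$ is {\it below} $\Delta=[0,1]^2$ if it lies in $\{y<0\}$, and {\it above} $\Delta$ if it lies in $\{y>1\}$.

\begin{proposition}\label{prop:square}
Let $g=(g_1,g_2):\Delta\to[0,1]\times\R$ be continuous and injective, and let $E_0,\dots,E_m$ be compact subsets of $\Delta$, with $m\geq2$. Suppose that:
\begin{itemize}
\item for $1\leq k\leq m$, one of the sets $g(E_{k-1})$, $g(E_k)$ is below $\Delta$ and the other one is above $\Delta$;
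\item every path in $\Delta$ from the bottom side to the top side visits $(E_0,\dots,E_m)$.
\end{itemize}
Then there are a compact set $Z\subset\Delta$ with $g(Z)=Z$ and a factor map from $g\vert_Z$ onto the shift on $\{1,\dots,m\}^{\Z}$, whose fiber over each $s$-periodic sequence contains an $s$-periodic point of $g$.
\end{proposition}

\begin{proof}
We first define one function for each symbol. Choose $\varepsilon>0$ such that $g_2$ takes no value in $(-\varepsilon,1+\varepsilon)$ on $\bigcup_kE_k$, and set $\eta=\max(-\varepsilon,\min(g_2,1+\varepsilon))$. On $E_k$ the function $\eta$ is equal to a constant $c_k$, and $\{c_{k-1},c_k\}=\{-\varepsilon,1+\varepsilon\}$.

For $0\leq k\leq m$, let $V_k$ be the set of final points of the paths in $\Delta$ that start on the bottom side and do not visit $(E_0,\dots,E_k)$. Then $V_0\subset\dots\subset V_m$, and $V_m$ misses the top side. Constant paths show that the bottom side lies in $V_1$ and in $V_0\cup E_0$. A path that does not visit $(E_0,\dots,E_k)$ keeps this property when it is prolonged inside $\Delta\setminus E_k$. So each component of $\Delta\setminus E_k$ is contained in $V_k$ or disjoint from it, and the frontier of $V_k$ in $\Delta$ lies in $E_k$. For $1\leq k\leq m$, define
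$$\psi_k=\eta+(c_{k-1}-\eta)\,\mathbf 1_{V_{k-1}}+(c_k-\eta)\,\mathbf 1_{\Delta\setminus V_k}=
\begin{cases}
c_{k-1}&\text{on } V_{k-1},\\
\eta&\text{on } V_k\setminus V_{k-1},\\
c_k&\text{on }\Delta\setminus V_k.
\end{cases}$$
This function is continuous, since each indicator is multiplied by a continuous function that vanishes at its discontinuities. It equals $c_{k-1}$ on the bottom side and $c_k$ on the top side. The compact set $K_k=\psi_k^{-1}([0,1])$ lies in $V_k\setminus V_{k-1}$. Hence $K_1,\dots,K_m$ are pairwise disjoint, and $\psi_k=g_2$ on $K_k$.

Let $Z$ be the set of points that have a two-sided $g$-orbit in $K_1\cup\dots\cup K_m$. It is compact, $g$ induces a homeomorphism of $Z$, and the itinerary map $Z\to\{1,\dots,m\}^{\Z}$ is continuous and intertwines $g$ with the shift.

Let $(e_i)_{i\in\Z/s\Z}$ be a periodic sequence of symbols. On the cube $\Delta^{\Z/s\Z}$, whose points are the families of points $w_i=(x_i,y_i)\in\Delta$, consider the $2s$ functions
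$$x_i-g_1(w_{i-1}),\qquad \psi_{e_i}(w_i)-y_{i+1}\qquad(i\in\Z/s\Z).$$
The first one is nonpositive on $\{x_i=0\}$ and nonnegative on $\{x_i=1\}$. The second one is negative on one of the faces $\{y_i=0\}$, $\{y_i=1\}$ and positive on the other one. By the Poincar\'e--Miranda theorem they have a common zero. At this zero $\psi_{e_i}(w_i)=y_{i+1}\in[0,1]$, so $w_i\in K_{e_i}$ and $g(w_i)=w_{i+1}$ for every $i$. Thus $w_0$ is a point of $Z$ with the prescribed itinerary, and $g^s(w_0)=w_0$. If $s$ is the least period of the sequence, it is also that of $w_0$. Finally, the image of the itinerary map is compact and contains all periodic sequences, so this map is onto.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Define finite sequences of integers $\omega_n$, $n\geq2$, as follows. Start with $\omega_2=(d,2d)$, and obtain $\omega_{n+1}$ from $\omega_n$ by inserting $i+d,\,j+d$ between any two consecutive terms $i,\,j$. Write $\omega_n=(j_0,\dots,j_N)$. By induction on $n$:
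\begin{itemize}
\item $N=3^{n-2}$, consecutive terms are distinct, and all terms belong to $\{d,2d,\dots,nd\}$;
\item for every path $\beta$ in $\Delta$ from the bottom side to the top side, $F^n\circ\beta$ is a path in $X$ that visits $(B_{j_0},\dots,B_{j_N})$.
\end{itemize}
Indeed, the second assertion holds for $n=2$ by (a) and (b) of Lemma \ref{lem:rectangle}, and passes from $n$ to $n+1$ by applying Lemma \ref{lem:tripling} between consecutive visiting times.

Fix $n\geq3$. Each of the $N$ pairs $(j_{l-1},j_l)$ involves two of the $n$ possible values. So there is a value $p$ such that the number $m$ of pairs involving $p$ satisfies
$$m\geq\frac{2\cdot3^{n-2}}{n}\geq2.$$
The homeomorphism $g=T^{-p}\circ F^n$ sends $\Delta$ into $X\subset S$, and sends the compact set $D_l=\Delta\cap F^{-n}(B_{j_l})$ into $B_{j_l-p}$. By (c) of Lemma \ref{lem:rectangle}, the set $g(D_l)$ lies in one component of $S\setminus\Delta$ when $j_l=p$ and in the other one when $j_l\neq p$. As $l$ goes from $0$ to $N$, this component changes exactly $m$ times. Keeping $D_0$ and each $D_l$ that immediately follows a change, we get sets $E_0,\dots,E_m$ that satisfy the hypotheses of Proposition \ref{prop:square}. Let $Z$ be the compact set it provides.

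Since $\pi\circ g=f^{qn}\circ\pi$, the compact set $Y=\pi(Z)$ is invariant by $f^{qn}$, and $\pi\vert_Z$ is a factor map from $g\vert_Z$ onto $f^{qn}\vert_Y$. Its fibers have uniformly bounded cardinality, because $Z$ is covered by finitely many open sets on which $\pi$ is injective. So $Y$ is a topological horseshoe, and by \eqref{eq:entropy},
$$h(f)\geq\frac1{qn}\log\frac{2\cdot3^{n-2}}{n}.$$
Letting $n$ tend to infinity, we obtain $h(f)\geq(\log3)/q$.\qed

\begin{remark*}
No limit is needed to recover the bound of \cite{LT2}. One has
$$\omega_4=(d,2d,3d,2d,3d,4d,3d,4d,3d,2d),$$
so the choice $p=3d$ gives a horseshoe with $8$ symbols for $f^{4q}$, and $(\log8)/4q>(\log4)/3q$.
\end{remark*}

\end{document}
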